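\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{problem}[thm]{Problem}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}

\title[Numerical dimensions of anti-canonical divisors]
{An Iitaka-type inequality for \\ numerical dimensions of anti-canonical divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

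\begin{abstract}
We prove the numerical version of the Iitaka-type inequality for anti-canonical divisors:
if $f : X \rightarrow Y$ is a fibration between smooth projective varieties with very general fiber $F$, and the non-nef locus of $-K_X$ does not dominate $Y$, then
$\kappa_{\sigma}(X,-K_X) \le \kappa_{\sigma}(F,-K_F)+\kappa_{\sigma}(Y,-K_Y)$.
No abundance assumption is needed, and the result extends to klt pairs.
It follows from a product bound for volumes which stays uniform as the divisors approach the boundary of the pseudo-effective cone.
We give applications to foliations and to weakly positive vector bundles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f : X \rightarrow Y$ be a fibration between smooth complex projective varieties and $F$ be a very general fiber.
The Iitaka inequality $\kappa(X) \ge \kappa(F)+\kappa(Y)$ has an anti-canonical counterpart which goes in the opposite direction.
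Answering a question of Hacon-McKernan in \cite{HM07}, Ejiri-Gongyo proved in \cite{EG19} that the Iitaka dimension of a nef anti-canonical divisor is bounded by that of a general fiber of the MRC fibration.
Chang then showed in \cite{Cha23} that
\begin{equation}
\label{chang}
\kappa(X,-K_X) \le \kappa(F,-K_F)+\kappa(Y,-K_Y)
\end{equation}
whenever the stable base locus of $-K_X$ does not dominate $Y$.
Versions in positive characteristic were studied in \cite{BBC}.

A nef anti-canonical divisor need not be abundant, and its stable base locus may dominate $Y$.
For instance, the blow-up $S$ of $\mathbb{P}^2$ at nine very general points has $\kappa(S,-K_S)=0$, while $-K_S$ has numerical dimension one.
For such divisors the appropriate invariants are Nakayama's numerical dimension $\kappa_{\sigma}$ and the diminished base locus $\mathbb{B}_{-}$, also called the non-nef locus.
This leads to the numerical form of \eqref{chang}.

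\begin{problem}
\label{main_problem}
Assume that $\mathbb{B}_{-}(-K_X)$ does not dominate $Y$.
Does \eqref{chang} hold with $\kappa_{\sigma}$ in place of $\kappa$?
\end{problem}

To our knowledge, only the extreme cases were known, even for nef $-K_X$.
If $-K_X$ is nef, then $-K_Y$ is pseudo-effective by \cite{CZ13}, and if $-K_X$ is nef and big, then $-K_Y$ is big by \cite{PS09} and \cite{FG12}.
These statements were extended in \cite{Den21}, \cite{EIM23}, and \cite{Cha23}.
When the base contributes nothing, Ejiri-Iwai-Matsumura proved in \cite{EIM23} that a nef relative anti-canonical divisor has the same numerical dimension as $-K_F$, and Iwai obtained the analogous result for algebraically integrable foliations in \cite[Proposition 5.3]{Iwa22}.

In this paper, we solve Problem \ref{main_problem} affirmatively.

\begin{thm}[= Corollary \ref{anticanonical}]
\label{intro_main}
Let $f : X \rightarrow Y$ be a fibration between normal projective varieties and $F$ be a very general fiber.
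Assume that $(X,\Delta)$ is a klt pair, $K_Y$ is $\Q$-Cartier, and $\mathbb{B}_{-}(-K_X-\Delta)$ does not dominate $Y$.
Then
$$
\kappa_{\sigma}(X,-K_X-\Delta) \le \kappa_{\sigma}(F,-K_F-\Delta|_F)+\kappa_{\sigma}(Y,-K_Y).
$$
\end{thm}

In particular, if $X$ and $Y$ are smooth and $-K_X$ is nef, then
$$
\dim Y-\kappa_{\sigma}(Y,-K_Y) \le \dim X-\nu(X,-K_X).
$$
This interpolates between the descent of pseudo-effectivity and the descent of bigness mentioned above.
The assumption on $\mathbb{B}_{-}$ cannot be removed, and klt cannot be replaced by lc (see Example \ref{necessary}).

Theorem \ref{intro_main} is a consequence of an estimate for volumes.
We prove it for \textit{generically klt} divisors $L$ (see Definition \ref{gen_klt}).
This condition holds if $\mathbb{B}_{-}(L)$ does not dominate $Y$.
For smooth $X$ and $\Delta=0$, it also holds if $L$ has a semipositive singular hermitian metric whose multiplier ideal is trivial over a general point of $Y$.

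\begin{thm}[= Theorem \ref{volume} and Theorem \ref{numerical}]
\label{intro_volume}
Let $f : X \rightarrow Y$, $F$, and $(X,\Delta)$ be as in Theorem \ref{intro_main}, without the assumption on $\mathbb{B}_{-}$.
Let $L$ and $M$ be $\Q$-Cartier $\Q$-divisors on $X$ and $Y$ such that $L$ is generically klt and
$$
K_{X/Y}+\Delta+L \equiv f^{*}M.
$$
Then, for any ample divisors $A$ on $X$ and $H$ on $Y$, there is a constant $C>0$ such that
$$
\vol(mL+A) \le C \cdot \vol\bigl((mL+A)|_F\bigr) \cdot \vol(mM+H)
$$
for every positive integer $m$.
Moreover, the following statements hold.
\begin{enumerate}
\item $\kappa_{\sigma}(X,L) \le \kappa^{+}_{\sigma}(F,L|_F)+\kappa_{\sigma}(Y,M)$.
\item $\kappa^{+}_{\sigma}(X,L) \le \kappa^{+}_{\sigma}(F,L|_F)+\kappa^{+}_{\sigma}(Y,M)$.
\end{enumerate}
\end{thm}

Here $\kappa_{\sigma}^{+}$ is Nakayama's upper numerical dimension.
It agrees with $\kappa_{\sigma}$ for nef divisors, but not in general by \cite{Les22}.

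We explain the proof.
For \eqref{chang}, one can use the Iitaka fibration of $-K_Y$ to reduce to Iitaka dimension zero.
The surface $S$ above shows that there is no such fibration for $\kappa_{\sigma}$.
We count sections by their Taylor expansions along one fiber instead.
In \cite{EG19}, \cite{EIM23}, and \cite[Proposition 5.3]{Iwa22}, the multiplicity of a divisor along a general fiber is bounded by applying weak positivity after blowing up a point of $Y$, and Proposition \ref{descent} is an adaptation of that argument.
When $M$ has positive numerical dimension, however, these multiplicities can grow linearly in $m$.
The resulting count then gives only $\dim Y$ in place of $\kappa_{\sigma}(Y,M)$.

We therefore replace the multiplicity by a monomial valuation which depends on $m$.
It is chosen so that the number of Taylor coefficients to be counted is governed by $\vol(mM+H)$ (see Proposition \ref{valuation}).
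We have no control over the weights of this valuation.
This does no harm, because the bound coming from weak positivity holds with the same constants for all valuations centered at a general point.

\section{Preliminaries}

All varieties are defined over $\mathbb{C}$.
A \textit{fibration} is a surjective morphism $f : X \rightarrow Y$ with connected fibers between normal projective varieties such that $0<\dim Y<\dim X$.
A property holds \textit{over the generic point of $Y$} if it holds on the preimage of a nonempty Zariski open subset of $Y$.
A $\Q$-divisor is \textit{$\Q$-effective} if it is $\Q$-linearly equivalent to an effective one.
For a $\Q$-Cartier $\Q$-divisor $L$, we write $\mathbb{B}(L)$ for the stable base locus and set $\mathbb{B}_{-}(L):=\bigcup_{A}\mathbb{B}(L+A)$, where $A$ runs through the ample $\Q$-divisors.
It is enough to take the union over the countably many divisors $A/m$ for one ample $A$.
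Our references for singularities of pairs and for volumes are \cite{KM98} and \cite{Laz04}.

\subsection{Numerical dimensions and volumes}

\begin{defn}[{\cite[Chapter V]{Nak04}}]
Let $D$ be a pseudo-effective $\Q$-divisor on a smooth projective variety $V$.
\begin{enumerate}
\item $\kappa_{\sigma}(V,D)$ is the largest integer $k \ge 0$ such that
$$\limsup_{m \to \infty} m^{-k}h^0(V,\lfloor mD \rfloor+A)>0$$
for some divisor $A$.
\item $\kappa^{+}_{\sigma}(V,D)$ is the smallest integer $k \ge 0$ such that this upper limit is finite for every divisor $A$.
\end{enumerate}
If $V$ is only normal and $D$ is $\Q$-Cartier, these numbers are defined by pulling $D$ back to a resolution.
\end{defn}

Both numbers can be read off from volumes.
We claim no novelty for this fact.
The proof below uses the argument for Fujita's approximation theorem in \cite{DEL00}.

\begin{lem}
\label{growth}
Let $D$ be a pseudo-effective $\Q$-Cartier $\Q$-divisor and $H$ be an ample divisor on a normal projective variety $V$ of dimension $n \ge 1$.
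Then
\begin{align*}
\kappa_{\sigma}(V,D)&=\max\{k \in \mathbb{Z}_{\ge 0} : \limsup_{m \to \infty} m^{-k}\vol(mD+H)>0\},\\
\kappa^{+}_{\sigma}(V,D)&=\min\{k \in \mathbb{Z}_{\ge 0} : \limsup_{m \to \infty} m^{-k}\vol(mD+H)<\infty\}.
\end{align*}
In particular, if $D$ is nef, both are equal to the usual numerical dimension $\nu(V,D)$.
\end{lem}

\begin{proof}
If $c \ge 1$ and $cH-H'$ is pseudo-effective, then so is $c(mD+H)-(mD+H')$.
Hence
\begin{equation}
\label{change}
\vol(mD+H') \le c^{n}\vol(mD+H).
\end{equation}
Thus the right-hand sides do not change if $H$ is replaced by any big divisor, and we may assume that $V$ is smooth and $H$ is very ample.
Neither side changes when $D$ is multiplied by a positive integer, so we may also assume that $D$ is Cartier.

Let $A$ be a divisor with $h^0(V,mD+A) \neq 0$.
Then $|mD+A+H|$ defines a birational map.
Its image has degree at least $h^0(V,mD+A+H)-n$ and at most $\vol(mD+A+H)$.
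Since $\vol(mD+H) \ge 1$, it follows from \eqref{change} that
\begin{equation}
\label{upper}
h^0(V,mD+A) \le C_A \vol(mD+H)
\end{equation}
with $C_A$ independent of $m$.

For the converse, set $D':=mD+H$ and $G:=K_V+(n+1)H$.
The divisor $G$ is base point free, and $\cO_V(G+D') \otimes \cJ(\|D'\|)$ is globally generated by \cite[Corollary 11.2.13]{Laz04}.
Take a resolution $\mu : V' \rightarrow V$ with $\cJ(\|D'\|) \cdot \cO_{V'}=\cO_{V'}(-E)$.
Then $Q:=\mu^{*}(G+D')-E$ is base point free.
By subadditivity, the base ideal of $|kD'|$ is contained in $\cJ(\|kD'\|) \subset \cJ(\|D'\|)^k$.
Hence $h^0(V,kD') \le h^0(V',kQ)$ for all $k \ge 1$, and $Q^n \ge \vol(D')>0$.

By the Kawamata-Viehweg vanishing theorem, $p(j):=h^0(V',K_{V'}+jQ)$ is a polynomial for $j \ge 1$, with leading coefficient $Q^n/n!$.
Its values at positive integers are nonnegative and nondecreasing.
Taking the $n$-th difference at $j=1, \ldots, n+1$, we get $Q^n \le 2^n p(n+1)$.
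Therefore
\begin{equation}
\label{lower}
\vol(mD+H) \le 2^n h^0\bigl(V,(n+1)mD+K_V+(n+1)(G+H)\bigr).
\end{equation}
The two formulas follow from \eqref{upper} and \eqref{lower}.
If $D$ is nef, then $\vol(mD+H)=(mD+H)^n$ is a polynomial in $m$ of degree $\nu(V,D)$.
\end{proof}

\subsection{Generically klt divisors}

In this subsection, $f : X \rightarrow Y$ is a fibration and $n:=\dim X$.
We fix an effective $\Q$-divisor $\Delta$ such that $K_X+\Delta$ is $\Q$-Cartier and $(X,\Delta)$ is klt over the generic point of $Y$.
The following notion is a relative variant of the potentially klt condition of \cite{CP16}.

\begin{defn}
\label{gen_klt}
A $\Q$-Cartier $\Q$-divisor $L$ on $X$ is \textit{generically klt} if there is a rational number $\delta>0$ with the following property:
for every ample $\Q$-divisor $A$, there is an effective $\Q$-Cartier $\Q$-divisor $G \equiv L+A$ such that $(X,\Delta+(1+\delta)G)$ is lc over the generic point of $Y$.
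\end{defn}

Notice that such a divisor is pseudo-effective.

\begin{lem}
\label{criteria}
A $\Q$-Cartier $\Q$-divisor $L$ is generically klt in each of the following cases.
\begin{enumerate}
\item $f(\mathbb{B}_{-}(L)) \neq Y$. In this case, $L$ is nef on a very general fiber.
\item $X$ is smooth, $\Delta=0$, and $L$ has a singular hermitian metric $h$ with semipositive curvature such that the zero set $Z$ of $\cJ(h)$ does not dominate $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A$ be an ample $\Q$-divisor.

(1).
For a sufficiently divisible $k \ge 2$, the system $|k(L+A)|$ is base point free over the generic point of $Y$.
Let $kG$ be a general member.
By \cite[Lemma 5.17]{KM98}, we can take $\delta=1$.
A very general fiber is disjoint from $\mathbb{B}_{-}(L)$, so $L$ is nef on it.

(2).
By \cite{GZ15} and the compactness of $X$, we have $\cJ(h^{1+\delta})=\cJ(h)$ for some rational $\delta>0$.
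Set $A_0:=K_X+(n+1)H$ with $H$ very ample.
Take $k>1+\delta$ such that $kL$ is Cartier and $A-A_0/k$ is ample.
By Nadel vanishing and Castelnuovo-Mumford regularity, $\cO_X(kL+A_0) \otimes \cJ(h^k)$ is globally generated.
Let $B$ be the divisor of a general section of this sheaf.

Write locally $h=e^{-\varphi}$, and let $g_j$ be local generators of $\cJ(h^k)$.
By the Ohsawa-Takegoshi theorem, $e^{k\varphi}$ is locally bounded by a constant multiple of $\sum_j|g_j|^2$ (see \cite[Proposition 3.1]{Dem92}).
Thus $(\sum_j|g_j|^2)^{-(1+\delta)/k}$ is locally integrable outside $Z$.
By \cite[Proposition 9.2.26]{Laz04}, the pair $(X,(1+\delta)B/k)$ is klt outside $Z$.
We take $G:=B/k+B'/l$, where $B'$ is a general member of $|l(A-A_0/k)|$ and $l$ is large and divisible.
\end{proof}

The important point in the next lemma is that $t$ depends on neither $\varepsilon$ nor $D$.

\begin{lem}
\label{uniform}
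Let $L$ be generically klt and $A$ be an ample divisor.
Then there is a rational number $0<t<1$ with the following property.
For every rational $0<\varepsilon \le 1$ and every effective $\Q$-Cartier $\Q$-divisor $D \equiv L+\varepsilon A$, there is a $\Q$-Cartier $\Q$-divisor $\Theta \equiv L+\varepsilon A$ such that $\Theta \ge tD$ and $(X,\Delta+\Theta)$ is lc over the generic point of $Y$.
\end{lem}

\begin{proof}
Let $\rho : X' \rightarrow X$ be a log resolution of $(X,\Delta)$ and write $K_{X'}+\Delta'=\rho^{*}(K_X+\Delta)$.
There are a reduced simple normal crossing divisor $S$ and a rational number $0<a<1$ such that $\Delta' \le (1-a)S$ over the generic point of $Y$.
Fix a very ample divisor $H'$ on $X'$ and a positive integer $b \ge \rho^{*}(L+A) \cdot H'^{\,n-1}$.

The multiplicity of $\rho^{*}D$ at any point is at most $\rho^{*}D \cdot H'^{\,n-1} \le b$, so $(X',\rho^{*}D/b)$ is lc by \cite[Proposition 9.5.13]{Laz04}.
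Since $(X',S)$ is lc, so is $(X',(1-a)S+a\rho^{*}D/b)$.
Thus $(X,\Delta+t_0D)$ is lc over the generic point of $Y$ for $t_0:=a/b$.

Take $\delta$ and $G \equiv L+\varepsilon A$ as in Definition \ref{gen_klt}, and set $s:=\delta/(1+\delta-t_0)$.
Then $0<s<1$ and $st_0+(1-s)(1+\delta)=1$.
By the convexity of the lc condition, $t:=st_0$ and $\Theta:=st_0D+(1-s)(1+\delta)G$ have the required properties.
\end{proof}

\subsection{Weak positivity}

We use the twisted weak positivity theorem of Campana in \cite{Cam04}, in the form of \cite[Theorem 1.1]{Fuj17}.
It says that if $(V,B)$ is a projective lc pair, $g : V \rightarrow W$ is a surjective morphism to a normal projective variety, and $k(K_V+B)$ and $kK_W$ are Cartier, then $g_{*}\cO_V(k(K_{V/W}+B))$ is weakly positive.
Recall that a torsion-free sheaf $\mathcal{E}$ is weakly positive if, for every ample line bundle $\mathcal{H}$ and every $a>0$, there is $b>0$ such that $(\Sym^{ab}\mathcal{E})^{\vee\vee} \otimes \mathcal{H}^{b}$ is generically generated by global sections.

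\begin{cor}
\label{weak}
Let $g : V \rightarrow W$ be a fibration and $B$ be an effective $\Q$-divisor such that $K_V+B$ and $K_W$ are $\Q$-Cartier.
Assume that $(V,B)$ is lc over the generic point of $W$ and that $K_V+B$ is ample on a general fiber.
Then, for every ample $\Q$-divisor $H$ on $W$, there is an open set $W^{\circ} \subset W$ whose complement has codimension at least two, such that $K_{V/W}+B+g^{*}H$ is $\Q$-effective on $g^{-1}(W^{\circ})$.
\end{cor}

\begin{proof}
Take a log resolution $\rho : V' \rightarrow V$ and write $K_{V'}+B'=\rho^{*}(K_V+B)+R$, where $B'$ and $R$ are effective without common components.
Then $R$ is $\rho$-exceptional.
Let $B^h$ be the part of $B'$ which dominates $W$.
The pair $(V',B^h)$ is lc, and for a sufficiently divisible $k$ we have an inclusion
$$
(g \circ \rho)_{*}\cO_{V'}(k(K_{V'/W}+B^h)) \subset \mathcal{E}:=g_{*}\cO_V(k(K_{V/W}+B))
$$
of nonzero sheaves which is generically an isomorphism.
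Hence $\mathcal{E}$ is weakly positive.

Let $W^{\circ}$ be the locus where $\mathcal{E}$ is locally free, and take $a>0$ such that $akH$ is Cartier.
For some $b>0$, the sheaf $\Sym^{ab}\mathcal{E} \otimes \cO_W(abkH)$ is generically generated by its sections over $W^{\circ}$.
One of these sections has nonzero image in $\cO_V(abk(K_{V/W}+B+g^{*}H))$.
\end{proof}

\section{Valuations centered at a general point}

\subsection{Monomial valuations adapted to a big divisor}

Let $y$ be a smooth point of a normal projective variety $Y$ of dimension $d \ge 1$.
Given a regular system of parameters $x_1, \ldots, x_d$ at $y$ and a positive integer $w$, we give the monomial $x^{a}=x_1^{a_1} \cdots x_d^{a_d}$ the weight
$$
|a|_w:=w(a_1+\cdots+a_{d-1})+a_d.
$$
The associated \textit{monomial valuation} $v$ assigns to a function the least weight of a monomial in its Taylor expansion.

Blow up the ideal $(x_1, \ldots, x_{d-1},x_d^{w})$, regarded as an ideal sheaf cosupported at $y$, and resolve the singularities lying over $y$.
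We obtain a projective birational morphism $\sigma : Y_1 \rightarrow Y$ such that $\sigma$ is an isomorphism over $Y \setminus \{y\}$ and $Y_1$ is smooth along $\sigma^{-1}(y)$.
The chart $x_i=x_d^{w}u_i$ $(i<d)$ shows that $v=\ord_E$ for a prime divisor $E \subset \sigma^{-1}(y)$.
We call $(\sigma,E)$ a \textit{model} of $v$.
When $d=1$, we have $\sigma=\mathrm{id}$ and $E=y$.

The next proposition uses a complete intersection flag on a Fujita approximation.
For ample divisors, it is known that such a flag gives a simplex as the Okounkov body (see \cite{LM09} and \cite{AKL14}).
A related comparison between volumes and vanishing orders at very general points is given in \cite{AI20}.

\begin{prop}
\label{valuation}
Let $N$ be a big $\Q$-Cartier $\Q$-divisor on $Y$ and $\eta>0$.
Then there exist a nonempty open set $U' \subset Y_{reg}$, a positive integer $w$, and a rational number $T>0$ which satisfy the following conditions.
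\begin{enumerate}
\item $T^d \le (1+\eta)\,w^{d-1}\vol(N)$.
\item Every $y \in U'$ is the center of a monomial valuation with weights $(w, \ldots, w,1)$ such that, for a model $(\sigma,E)$ of it, $\sigma^{*}N-\tau E$ is not pseudo-effective for any $\tau>T$.
\end{enumerate}
\end{prop}

\begin{proof}
By Fujita's approximation theorem \cite[Theorem 11.4.4]{Laz04}, there are resolutions $\mu : Y' \rightarrow Y$ and decompositions $\mu^{*}N \equiv P+R$ into an ample $\Q$-divisor $P$ and an effective $\Q$-divisor $R$, with $P^d$ arbitrarily close to $\vol(N)$.
The orthogonality estimate of \cite[Theorem 4.1]{BDPP} (see also \cite[Theorem 11.4.21]{Laz04}) says that
$$
(P^{d-1} \cdot R)^2 \le C_N(\vol(N)-P^d),
$$
where $C_N$ does not depend on the decomposition.
Hence $\mu^{*}N \cdot P^{d-1}$ also tends to $\vol(N)$, and we can fix a decomposition with
$$
(\mu^{*}N \cdot P^{d-1})^d \le (1+\eta)(P^d)^{d-1}\vol(N).
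$$
Take $k>0$ such that $Q:=kP$ is very ample, and set
$$
w:=Q^d, \qquad T:=\mu^{*}N \cdot Q^{d-1}.
$$
Multiplying the last inequality by $k^{d(d-1)}$ gives (1).

Let $U' \subset Y_{reg}$ be the open set over which $\mu$ is an isomorphism, and regard $y \in U'$ as a point of $Y'$.
Take general sections $h_1, \ldots, h_{d-1} \in H^0(Y',Q)$ vanishing at $y$.
By Bertini's theorem, $Z_i:=\{h_1=\cdots=h_i=0\}$ is smooth and irreducible of dimension $d-i$ for $0 \le i \le d-1$.
For $i<d$, let $x_i$ be a local equation of $\{h_i=0\}$ at $y$.
Complete these to a regular system of parameters by $x_d$, and let $v$ be the associated monomial valuation.

We claim that
\begin{equation}
\label{order_bound}
v(s) \le mT \quad \text{for every nonzero } s \in H^0(Y,mN),
\end{equation}
whenever $m>0$ and $mN$ is Cartier.
Set $s_0:=\mu^{*}s$.
For $1 \le i \le d-1$, let $a_i$ be the vanishing order of $s_{i-1}$ along the divisor $Z_i \subset Z_{i-1}$, and set $s_i:=(s_{i-1}/h_i^{a_i})|_{Z_i}$.
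Then $s_{d-1}$ is a nonzero section of $m\mu^{*}N-(a_1+\cdots+a_{d-1})Q$ on the curve $Z_{d-1}$.
Its vanishing order $a_d$ at $y$ therefore satisfies
$$
a_d \le mT-w(a_1+\cdots+a_{d-1}).
$$
By construction, $x^{a}$ is the lexicographically first monomial in the Taylor expansion of $s$.
Hence $v(s) \le |a|_w \le mT$, which proves \eqref{order_bound}.

Suppose that $\sigma^{*}N-\tau E$ is pseudo-effective for some $\tau>T$, and take a rational number $\tau'$ with $T<\tau'<\tau$.
Since $\sigma^{*}N$ is big, so is $\sigma^{*}N-\tau'E$.
A nonzero section of a multiple of this divisor contradicts \eqref{order_bound}.
\end{proof}

\subsection{Vanishing orders along a general fiber}

From now on we work in the following situation.

\begin{setting}
\label{setting}
Let $f : X \rightarrow Y$ be a fibration, and set $n:=\dim X$, $d:=\dim Y$, and $r:=n-d$.
Let $\Delta$ be an effective $\Q$-divisor such that $K_X+\Delta$ is $\Q$-Cartier and $(X,\Delta)$ is klt over the generic point of $Y$.
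Assume that $K_Y$ is $\Q$-Cartier.
Let $L$ be a generically klt divisor on $X$ and $M$ be a $\Q$-Cartier $\Q$-divisor on $Y$ with
$$
K_{X/Y}+\Delta+L \equiv f^{*}M.
$$
We fix a nonempty open set $U \subset Y_{reg}$ over which $f$ is flat with normal fibers.
We also fix a very ample divisor $A$ on $X$, an ample divisor $H$ on $Y$, and a positive integer $c$ such that
\begin{equation}
\label{siu}
c\,(f^{*}H)^{d} \cdot A^{r}>d\,(f^{*}H)^{d-1} \cdot A^{r+1}.
\end{equation}
\end{setting}

Let $(\sigma : Y_1 \rightarrow Y,E)$ be a model of a monomial valuation centered at a point $y \in U$.
Set $X_1:=X \times_Y Y_1$.
\begin{equation*}
\xymatrix@C=30pt@R=20pt{
X_1 \ar[r]^{\pi} \ar[d]_{f_1} & X \ar[d]^{f} \\
Y_1 \ar[r]^{\sigma} & Y
}
\end{equation*}
Over $\sigma^{-1}(U)$, the morphism $f_1$ is flat with normal fibers and has a smooth base.
Outside the fiber $F_y:=f^{-1}(y)$, the morphism $\pi$ is an isomorphism.
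Hence $X_1$ is a normal variety and $\pi$ is birational.

\begin{prop}[{\textit{cf.} \cite{EG19}, \cite{EIM23}, \cite[Proposition 5.3]{Iwa22}}]
\label{descent}
Let $\varepsilon>0$ and $\tau \ge 0$ be rational numbers.
Let $\Theta \equiv L+\varepsilon A$ be an effective $\Q$-Cartier $\Q$-divisor such that $(X,\Delta+\Theta)$ is lc over the generic point of $Y$.
If $\pi^{*}\Theta \ge \tau f_1^{*}E$, then
$$
\sigma^{*}(M+c\varepsilon H)-\tau E
$$
is pseudo-effective.
\end{prop}

\begin{proof}
Let $X^{\circ}$ be the union of $X_{reg} \setminus F_y$ and the locus in $f^{-1}(U)$ where $f$ is smooth.
This is a smooth open subset of $X$.
Since $F_y$ is normal, the complement of $\pi^{-1}(X^{\circ})$ in $X_1$ has codimension at least two.
Let $\Delta_1$ be the closure of the pull-back of $\Delta|_{X^{\circ}}$.
The relative canonical bundle of a smooth morphism commutes with base change, so
$$
K_{X_1/Y_1}+\Delta_1 \sim_{\Q} \pi^{*}(K_{X/Y}+\Delta).
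$$
Set $B:=\Delta_1+\pi^{*}\Theta-\tau f_1^{*}E$ and $A':=K_{X/Y}+\Delta+\Theta-f^{*}M$.
Then $B$ is effective, $A' \equiv \varepsilon A$ is ample, and
$$
K_{X_1/Y_1}+B \sim_{\Q} \pi^{*}A'+f_1^{*}(\sigma^{*}M-\tau E).
$$
As $K_{Y_1}$ is $\Q$-Cartier, so is $K_{X_1}+B$.
The pair $(X_1,B)$ is lc over the generic point of $Y_1$.

Let $H_1$ be any ample $\Q$-divisor on $Y_1$.
By Corollary \ref{weak}, there are an open set $Y_1^{\circ} \subset Y_1$ with complement of codimension at least two and an effective $\Q$-divisor $\Gamma$ on $f_1^{-1}(Y_1^{\circ})$ such that
\begin{equation}
\label{gamma}
\Gamma \sim_{\Q} \pi^{*}A'+f_1^{*}(\sigma^{*}M-\tau E+H_1) \quad \text{on } f_1^{-1}(Y_1^{\circ}).
\end{equation}

We now replace $A'$ by a divisor coming from the base.
The intersection of $r$ general members of the base point free system $|\pi^{*}A|$ is an irreducible and reduced variety of dimension $d$.
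It dominates $Y_1$ and is not contained in the closure of $\operatorname{Supp}\Gamma$.
Let $Z$ be a resolution of it, with induced morphisms $p : Z \rightarrow X$ and $g : Z \rightarrow Y_1$.
The divisors $cg^{*}\sigma^{*}H$ and $p^{*}A$ are nef, and \eqref{siu} gives
$$
(cg^{*}\sigma^{*}H)^d>d\,(cg^{*}\sigma^{*}H)^{d-1} \cdot p^{*}A.
$$
By Siu's criterion \cite[Theorem 2.2.15]{Laz04}, their difference is big.
Hence $c\varepsilon g^{*}\sigma^{*}H-p^{*}A'$ is big, and in particular $\Q$-effective.
Adding it to the pull-back of \eqref{gamma}, we see that
$$
g^{*}\bigl(\sigma^{*}(M+c\varepsilon H)-\tau E+H_1\bigr)
$$
is $\Q$-effective on $g^{-1}(Y_1^{\circ})$.
The morphism $g$ is proper, surjective, and generically finite.
Pushing forward, we find that $\sigma^{*}(M+c\varepsilon H)-\tau E+H_1$ is $\Q$-effective on $Y_1^{\circ}$, and hence on the normal variety $Y_1$.
We conclude by letting $H_1$ tend to zero.
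\end{proof}

\section{The Iitaka-type inequality}

\subsection{Proofs of the main theorems}

\begin{thm}
\label{volume}
In Setting \ref{setting}, let $F$ be any fiber over a point of $U$, and let $t$ be the number given by Lemma \ref{uniform}.
Then $M$ and $L|_F$ are pseudo-effective, and
\begin{equation}
\label{main_inequality}
\vol(L+\varepsilon A) \le \binom{n}{d}\,t^{-d}\,\vol\bigl((L+\varepsilon A)|_F\bigr)\,\vol(M+c\varepsilon H)
\end{equation}
for every rational number $0<\varepsilon \le 1$.
Consequently, there is a constant $C>0$ such that
\begin{equation}
\label{main_growth}
\vol(mL+A) \le C\,\vol\bigl((mL+A)|_F\bigr)\,\vol(mM+H)
\end{equation}
for every positive integer $m$.
\end{thm}

\begin{proof}
We argue in three steps.

\begin{step}
We choose a valuation.

For any rational $\varepsilon>0$, apply Proposition \ref{descent} to the blow-up of a point of $U$, with $\tau=0$ and with the divisor $G \equiv L+\varepsilon A$ of Definition \ref{gen_klt} as $\Theta$.
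It shows that $M+c\varepsilon H$ is pseudo-effective.
Hence $M$ is pseudo-effective.

Now fix a rational number $0<\varepsilon \le 1$ and $\eta>0$.
Set $L_{\varepsilon}:=L+\varepsilon A$ and $N:=M+c\varepsilon H$.
Both divisors are big.
Let $U'$, $w$, and $T$ be given by Proposition \ref{valuation} for $N$ and $\eta$.
In the rest of the proof, $k$ runs through the positive integers such that $kL_{\varepsilon}$ is Cartier.
By semicontinuity, a very general point $y \in U \cap U'$ satisfies
\begin{equation}
\label{semicontinuity}
h^0(F_y,kL_{\varepsilon}|_{F_y}) \le h^0(F,kL_{\varepsilon}|_F) \quad \text{for all } k.
\end{equation}
Fix such a point $y$.
Let $v$ be the monomial valuation at $y$ given by Proposition \ref{valuation}, with parameters $x_1, \ldots, x_d$ and model $(\sigma,E)$.
For $\lambda>0$, let $\mathfrak{a}_{\lambda} \subset \cO_Y$ be the ideal sheaf cosupported at $y$ and generated there by the monomials $x^a$ with $|a|_w>\lambda$.
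Its colength is
\begin{equation}
\label{colength}
\ell(\lambda):=\#\{a \in \mathbb{Z}_{\ge 0}^d : |a|_w \le \lambda\}=\frac{\lambda^d}{d!\,w^{d-1}}+O(\lambda^{d-1}).
\end{equation}
\end{step}

\begin{step}
Set $\lambda:=kT/t$.
We show that
\begin{equation}
\label{no_section}
H^0(X,\cO_X(kL_{\varepsilon}) \otimes \mathfrak{a}_{\lambda}\cO_X)=0.
\end{equation}

Suppose that $s$ is a nonzero element, and let $kD$ be its divisor as a section of $\cO_X(kL_{\varepsilon})$.
Set $\lambda':=\lfloor \lambda \rfloor+1$.
Since $v=\ord_E$, we have $\mathfrak{a}_{\lambda}\cO_{Y_1} \subset \cO_{Y_1}(-\lambda'E)$.
Hence $\pi^{*}D \ge (\lambda'/k)f_1^{*}E$.

By Lemma \ref{uniform}, there is $\Theta \equiv L_{\varepsilon}$ such that $\Theta \ge tD$ and $(X,\Delta+\Theta)$ is lc over the generic point of $Y$.
By Proposition \ref{descent}, the divisor $\sigma^{*}N-(t\lambda'/k)E$ is pseudo-effective.
But $t\lambda'/k>T$, which contradicts Proposition \ref{valuation} (2).
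\end{step}

\begin{step}
We count sections.

The sheaf $\cO_Y/\mathfrak{a}_{\lambda}$ has a filtration with $\ell(\lambda)$ graded pieces, each isomorphic to the residue field at $y$.
Since $f$ is flat over $U$, the sheaf $\cO_X/\mathfrak{a}_{\lambda}\cO_X$ has a filtration with $\ell(\lambda)$ graded pieces, each isomorphic to $\cO_{F_y}$.
By \eqref{no_section} and \eqref{semicontinuity},
$$
h^0(X,kL_{\varepsilon}) \le \ell(kT/t) \cdot h^0(F,kL_{\varepsilon}|_F).
$$
Divide by $k^n/n!$ and let $k \to \infty$.
By \eqref{colength} and Proposition \ref{valuation} (1), we obtain
\begin{align*}
\vol(L_{\varepsilon}) &\le \binom{n}{d}\frac{T^d}{t^d\,w^{d-1}}\vol(L_{\varepsilon}|_F)\\
&\le (1+\eta)\binom{n}{d}\,t^{-d}\,\vol(L_{\varepsilon}|_F)\vol(N).
\end{align*}
Since $\eta$ is arbitrary, this proves \eqref{main_inequality}.

The left-hand side of \eqref{main_inequality} is positive.
Thus $L_{\varepsilon}|_F$ is big for every $\varepsilon$, and $L|_F$ is pseudo-effective.
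Finally, take $\varepsilon=1/m$ and multiply \eqref{main_inequality} by $m^n$.
By \eqref{change}, we get \eqref{main_growth} with $C=\binom{n}{d}(c/t)^d$. \qedhere
\end{step}
\end{proof}

By \eqref{change}, the inequality \eqref{main_growth} holds for every ample divisor $A$ after changing $C$.

\begin{thm}
\label{numerical}
In Setting \ref{setting}, let $F$ be any fiber over a point of $U$.
Then the following statements hold.
\begin{enumerate}
\item $\kappa_{\sigma}(X,L) \le \kappa^{+}_{\sigma}(F,L|_F)+\kappa_{\sigma}(Y,M)$.
\item $\kappa^{+}_{\sigma}(X,L) \le \kappa^{+}_{\sigma}(F,L|_F)+\kappa^{+}_{\sigma}(Y,M)$.
\end{enumerate}
If $f(\mathbb{B}_{-}(L)) \neq Y$ and $F$ is very general, then $L|_F$ is nef and
$$
\kappa_{\sigma}(X,L) \le \nu(F,L|_F)+\kappa_{\sigma}(Y,M).
$$
\end{thm}

\begin{proof}
Set $l:=\kappa^{+}_{\sigma}(F,L|_F)$.
By Lemma \ref{growth} and \eqref{main_growth}, there is $C'>0$ such that
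$$
m^{-k}\vol(mL+A) \le C'\,m^{-(k-l)}\vol(mM+H)
$$
for all integers $k$ and all $m \ge 1$.
For $k=\kappa_{\sigma}(X,L)$, the left-hand side has positive upper limit.
Hence either $k<l$ or $\kappa_{\sigma}(Y,M) \ge k-l$, and (1) holds in both cases.
For $k=l+\kappa^{+}_{\sigma}(Y,M)$, the right-hand side is bounded, which gives (2).
The last statement follows from (1), Lemma \ref{criteria} (1), and Lemma \ref{growth}.
\end{proof}

\begin{cor}
\label{anticanonical}
Let $f : X \rightarrow Y$ be a fibration with very general fiber $F$.
Assume that $(X,\Delta)$ is a klt pair, $K_Y$ is $\Q$-Cartier, and $f(\mathbb{B}_{-}(-K_X-\Delta)) \neq Y$.
Then $-K_F-\Delta|_F$ is nef, $-K_Y$ is pseudo-effective, and
$$
\kappa_{\sigma}(X,-K_X-\Delta) \le \kappa_{\sigma}(F,-K_F-\Delta|_F)+\kappa_{\sigma}(Y,-K_Y).
$$
\end{cor}

\begin{proof}
By Lemma \ref{criteria} (1), we can apply Theorems \ref{volume} and \ref{numerical} to $L=-K_X-\Delta$ and $M=-K_Y$.
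\end{proof}

\subsection{Applications}

Other choices of $L$ and $M$ give the following results.
In the first one, the case $M=0$ is the equality of \cite{EIM23} recalled in the introduction.

\begin{cor}
In Setting \ref{setting}, assume that $L$ is nef and $\kappa_{\sigma}(Y,M)=0$.
Then $\nu(X,L)=\nu(F,L|_F)$ for a general fiber $F$.
\end{cor}

\begin{proof}
The numerical dimension of a nef divisor does not increase under restriction.
The opposite inequality is Theorem \ref{numerical} (1).
\end{proof}

\begin{cor}
Let $f : X \rightarrow Y$ be a smooth fibration between smooth projective varieties with very general fiber $F$.
Let $\mathcal{G}$ be a foliation on $Y$ and $\mathcal{F}:=f^{-1}\mathcal{G}$.
If $f(\mathbb{B}_{-}(-K_{\mathcal{F}})) \neq Y$, then $-K_{\mathcal{G}}$ is pseudo-effective and
$$
\kappa_{\sigma}(X,-K_{\mathcal{F}}) \le \nu(F,-K_F)+\kappa_{\sigma}(Y,-K_{\mathcal{G}}).
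$$
\end{cor}

\begin{proof}
Since $f$ is smooth, $\mathcal{F}$ is an extension of $f^{*}\mathcal{G}$ by $T_{X/Y}$.
Thus $K_{\mathcal{F}} \sim K_{X/Y}+f^{*}K_{\mathcal{G}}$, and we take $\Delta=0$, $L=-K_{\mathcal{F}}$, and $M=-K_{\mathcal{G}}$.
\end{proof}

\begin{cor}
Let $\mathcal{E}$ be a vector bundle of rank $e \ge 2$ on a smooth projective variety $Y$ of positive dimension, and $\xi$ be the tautological divisor on $\mathbb{P}(\mathcal{E})$.
Assume that $\mathcal{E}$ is weakly positive, that is, $\mathbb{B}_{-}(\xi)$ does not map onto $Y$.
Then
$$
\kappa_{\sigma}(\mathbb{P}(\mathcal{E}),\xi) \le e-1+\kappa_{\sigma}(Y,\det\mathcal{E}).
$$
\end{cor}

\begin{proof}
The divisor $K_{\mathbb{P}(\mathcal{E})/Y}+e\xi$ is the pull-back of $\det\mathcal{E}$.
We take $\Delta=0$, $L=e\xi$, and $M=\det\mathcal{E}$.
\end{proof}

\subsection{Examples}

\begin{ex}
Suppose that $-K_X$ and $-K_Y$ are nef.
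By Corollary \ref{anticanonical},
$$
0 \le \nu(X,-K_X)-\nu(F,-K_F) \le \nu(Y,-K_Y).
$$
Every value in this range occurs.
Indeed, let $X$ be the product of $j$ relatively minimal rational elliptic surfaces and $d-j$ elliptic K3 surfaces, fibered over $Y=(\mathbb{P}^1)^d$.
Then $\nu(F,-K_F)=0$, $\nu(X,-K_X)=j$, and $\nu(Y,-K_Y)=d$.
\end{ex}

\begin{ex}
Let $Y$ be the blow-up of $\mathbb{P}^2$ at nine very general points, and set $X:=\mathbb{P}(\cO_Y \oplus \cO_Y(-K_Y))$ with tautological divisor $\xi$.
Then $-K_X \sim 2\xi$ is nef, $\xi^2 \not\equiv 0$, $\xi^3=0$, and $h^0(X,m\xi)=m+1$.
Hence
\begin{align*}
\kappa(X,-K_X)&=1=\kappa(F,-K_F)+\kappa(Y,-K_Y),\\
\nu(X,-K_X)&=2=\nu(F,-K_F)+\nu(Y,-K_Y).
\end{align*}
So equality can hold in Corollary \ref{anticanonical} for non-abundant divisors, and $\kappa_{\sigma}(Y,-K_Y)$ cannot be replaced there by $\kappa(Y,-K_Y)$.
\end{ex}

\begin{ex}
\label{necessary}
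Let $Y$ be an elliptic curve, $p \in Y$ be a point, and $X:=\mathbb{P}(\cO_Y \oplus \cO_Y(p))$.
Let $S$ be the section with $S^2=-1$.
Then $S+F$ is nef and big, and $-K_X \equiv 2S+F$ is big.
On the other hand, $\kappa_{\sigma}(F,-K_F)+\kappa_{\sigma}(Y,-K_Y)=1$.
Here $\mathbb{B}_{-}(-K_X)=S$ dominates $Y$, so the assumption on $\mathbb{B}_{-}$ in Corollary \ref{anticanonical} is necessary.

For $\Delta:=S$, the pair $(X,\Delta)$ is lc and $-K_X-\Delta \equiv S+F$ is nef and big.
Hence the corollary also fails for lc pairs.
\end{ex}

\begin{ex}
The factor $t^{-d}$ in \eqref{main_inequality} cannot be omitted.
For the Fano threefold $X=\mathbb{P}(\cO \oplus \cO(2))$ over $Y=\mathbb{P}^2$, we have $\vol(-K_X)=62$, whereas $\binom{3}{2}\vol(-K_F)\vol(-K_Y)=54$.
\end{ex}

\end{document}
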